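\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{conj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LI}{\textsc{Linear Incongruences}}
\newcommand{\NG}{\textsc{Forbidden Assignments}}
\newcommand{\TS}{\textsc{$2$-stage ILP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\AtEndEnvironment{proof}{\phantom{}\qed}

\begin{document}
\title{The Hadamard Bound Governs the Runtime of 2-Stage Stochastic ILPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $2$-stage stochastic Integer Linear Program (ILP) has $r$ first-stage variables $x$ and $n$ blocks $A_ix+B_iy_i=b_i$, each with $t$ rows and $s$ variables of its own. Let $\Delta$ bound the entries of the $B_i$. Jansen, Klein and Lassota proved a conditional lower bound of $2^{2^{\delta(s+t)}}|I|^{O(1)}$ for deciding an instance $I$. The fastest known algorithm is slower: it is exponential in the Hadamard bound $(\sqrt t\Delta)^t$.

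First, we show that a block with $t$ rows can test divisibility by every number up to $(\sqrt t\Delta/7)^t$. This raises the lower bound to $2^{2^{\delta(s+t)\log(s+t)}}|I|^{O(1)}$, already for $r=1$ and entries in $\{-1,0,1\}$, assuming only $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. The new bound is optimal up to the value of $\delta$.

Then we let $r$ grow and also determine the constant in the top exponent. Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no algorithm with running time $f(r)\,2^{O((\sqrt t\Delta/8)^t)}|I|^{O(1)}$ if the $A_i$ may have large entries. If \textsc{CNF-SAT} needs exponential time, the optimal running time for fixed $t$ and $\Delta$ is $2^{r\cdot(\Theta(\sqrt t\Delta))^t}|I|^{O(1)}$, even if the $A_i$ have entries in $\{-1,0,1\}$.

\keywords{$2$-Stage Stochastic ILPs, Incongruences, Hadamard Matrices, Lower Bound}
\end{abstract}

\section{Introduction}
Integer linear programming is NP-hard, and much work goes into finding constraint matrices for which it becomes tractable. We study \emph{$2$-stage stochastic} ILPs. These are the programs
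\[
\min\{c^\top z \mid \mathcal Az=b,\ \ell\le z\le u,\ z\in\Z^{r+ns}\},\qquad
\mathcal A=\begin{pmatrix}A_1&B_1&&\\ \vdots&&\ddots&\\ A_n&&&B_n\end{pmatrix},
\]
with $A_i\in\Z^{t\times r}$, $B_i\in\Z^{t\times s}$ and finite bounds $\ell,u$. We write $z=(x,y_1,\dots,y_n)$. The vector $x$ is a decision taken in advance, and $y_i$ is the response to scenario~$i$. Throughout, $\Delta\ge1$ bounds the absolute values in the $B_i$, and $\Gamma$ bounds those in the $A_i$. The \TS{} problem asks whether such a program is feasible. The encoding length is denoted by $|I|$, and logarithms have base $2$.

Hemmecke and Schultz~\cite{HS} initiated the study of these programs for bounded block sizes and entries. Doubly exponential running times were obtained in~\cite{Klein,CEPVW}, and $\Gamma$ was removed from the parameters in~\cite{CKLPP,ER}. The best known dependence on the parameters is due to Ligthart~\cite[Theorem~2]{Lig}, whose algorithm takes time
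\begin{equation}\label{eq:lig}
2^{O(r(\sqrt t\Delta)^t+r^2\log r)}\,|I|^{O(1)}.
\end{equation}
Here $(\sqrt t\Delta)^t$ is Hadamard's bound on the subdeterminants of a block $B_i$.

In the other direction, Jansen, Klein and Lassota~\cite{JKL} ruled out the running time $2^{2^{\delta(s+t)}}|I|^{O(1)}$ for some $\delta>0$. They assume the Exponential Time Hypothesis (ETH)~\cite{IP}, and their instances have $r=1$ and constant $\Delta$, $\Gamma$, $\|b\|_\infty$, $\|c\|_\infty$ and $\|\ell\|_\infty$. To our knowledge this is still the best lower bound, see~\cite{Lig,KLL}. For constant $r$ and $\Delta$, the top exponent is thus $\Omega(t)$ in the lower bound and $O(t\log t)$ in~\eqref{eq:lig}. Moreover, the lower bound says nothing about the product of $r$ and the Hadamard bound. We address both points.

We do not assume the ETH, since a recent manuscript announces that it is false~\cite{OAI}. (We take this reference from~\cite{DRW} and have not examined the manuscript.) All our reductions are unconditional. For the direct improvement of~\cite{JKL}, the following much weaker hypothesis suffices.

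\begin{conj}[$\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$]\label{conj}
There is a $\gamma>0$ such that \textsc{$3$-Coloring} on graphs with $N$ vertices cannot be solved in time $2^{O(N^\gamma)}$.
\end{conj}

The conjecture fails only if every problem in NP can be solved in time $2^{O(|I|^\varepsilon)}$ for every $\varepsilon>0$. The ETH implies it for every $\gamma<1$~\cite{IPZ}.

Besides the Chinese Remainder Theorem (CRT), we need the following consequences of Chebyshev's estimates.

\begin{proposition}[see~\cite{HW}]\label{p:primes}
The $N$th prime is $O(N\log N)$. There is an integer $C_0\ge 1$ such that, for every integer $d\ge2$, the product of the odd primes up to $C_0\log d$ is at least $d^2$.
\end{proposition}

\paragraph*{Summary of Results}
Define
\[
Q(t,\Delta)=\max\bigl\{\Delta^t,\ \lfloor(\sqrt t\Delta/7)^t\rfloor\bigr\}.
\]
\begin{itemize}
\item Every integer $0\le q\le Q(t,\Delta)$ is encoded by a $t\times t$ matrix with entries bounded by $\Delta$ and determinant $\pm q$ (Lemma~\ref{l:enc}). This range is optimal up to a factor of $2^{O(t)}$. It yields unconditional lower bounds on kernel elements and on the period used in~\cite{Lig} (Corollary~\ref{c:graver}).

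\item Under Conjecture~\ref{conj}, the \TS{} problem cannot be solved in time
\[
2^{2^{\delta(s+t)\log(s+t)}}|I|^{O(1)}
\]
for some $\delta>0$, even if $r=\Delta=\Gamma=1$, $c=0$, $\ell=0$ and $b$ is binary (Theorem~\ref{t:main}). This strengthens the main theorem of~\cite{JKL} under all of its restrictions, and it matches~\eqref{eq:lig} up to the value of $\delta$.

\item For unrestricted $\Gamma$ and any fixed $\Delta$, the running time $f(r)\,2^{O((\sqrt t\Delta/8)^t)}|I|^{O(1)}$ is impossible unless $\mathrm{FPT}=\mathrm W[1]$ (Theorem~\ref{t:w1}). By~\eqref{eq:lig}, it becomes possible once $1/8$ is replaced by any constant larger than $1$.

\item Let $\sigma$ be the optimal exponent of \textsc{CNF-SAT} with clauses of arbitrary width. For fixed $t$ and $\Delta$, and $\Gamma=1$, the optimal running time $2^{\lambda r}|I|^{O(1)}$ satisfies
\[
\Omega\bigl(\sigma\cdot Q(t,\Delta)\bigr)\le\lambda\le O\bigl((\sqrt t\Delta)^t\bigr)
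\]
with absolute constants (Theorem~\ref{t:rate}). The lower bound is informative if $\sigma>0$. For the upper bound we remove the term $r^2\log r$ from~\eqref{eq:lig}, using the two preprints~\cite{Lig,MILP}. None of the runtime lower bounds depends on them.
\end{itemize}
The last two results need a growing $r$. For constant $r$ we do not determine the best value of $\delta$.

\paragraph*{Further Related Work}
The reduction in~\cite{JKL} writes each modulus in binary and spends one row per bit, in the spirit of~\cite{Klein,KPW}. Our blocks hold about $\frac12\log t$ bits per row. Hunkenschr\"oder et al.~\cite{HKKLL} extend the bound of~\cite{JKL} to multi-stage programs, and for two stages they recover the same bound. The more general $4$-block ILPs were recently shown to be fixed-parameter tractable~\cite{KLL,JOW}. Our lower bounds apply to them as well.

Matrices with small entries that force numbers of size $t^{\Omega(t)}$ go back to H\aa stad~\cite{Has} and Alon and V\~u~\cite{AV}, who also exploit the orthogonality of characters. We need to produce a \emph{prescribed} number of that size. Shah~\cite{Shah} showed that binary $t\times t$ matrices attain all determinants up to $\Omega(2^t/t)$, and related denominators are studied in~\cite{Denom}. Knop, Pilipczuk and Wrochna~\cite{KPW} gain a logarithmic factor for ILPs with few rows by a different tool, namely detecting matrices.

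Several ingredients are borrowed. Storing an assignment in the residues of one number is due to Stockmeyer and Meyer~\cite{SM}. Lifting points to a parabola is standard in computational geometry. Our reduction of $\Gamma$ adapts codes with disjoint recovery sets~\cite{FVY} and batch codes~\cite{IKOS}. We shorten clauses by Schuler's branching~\cite{Sch}. The algorithm follows the residue guessing of~\cite{CKLPP,ER,Lig} and uses Gomory's group relaxation~\cite{Gom}.

\paragraph*{Structure of this Paper}
Section~\ref{s:hard} proves hardness results for an intermediate number theoretic problem. Section~\ref{s:red} constructs the encoding matrices and models that problem as a $2$-stage stochastic ILP. Section~\ref{s:bounds} derives the runtime bounds.

\section{Hardness for \LI{}}\label{s:hard}
This section deals with two problems.
\begin{itemize}
\item (\LI) Is there an $x\in\Z^r$ with $0\le x\le u$ that satisfies a given list of constraints? Each constraint is an inequality $a^\top x\ge\beta$ or an incongruence $a^\top x\not\equiv\beta\pmod q$, where $a\in\Z^r$, $\beta\in\Z$ and $q\ge2$. The entries of $a$ are its \emph{coefficients}, and the indices of the non-zero entries form its \emph{support}.
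\item (\NG) Is there an $x\in\{0,\dots,d-1\}^k$ that extends none of the partial assignments in a given list? The \emph{arity} is the largest number of variables fixed by one member of the list.
\end{itemize}
The cost of a block will depend on its modulus, so our aim is to keep the moduli small. With one variable and moduli up to $X$, we store roughly $\sqrt X$ bits, because two primes have to share a modulus in order to interact. With more variables, we store $\Omega(X)$ bits per variable. Here the incongruences only force pairs of variables onto a parabola, and all interaction is left to the inequalities. Finally, we remove the large coefficients that these inequalities introduce.

We begin with a variant of the classical reduction from~\cite{SM}.

\begin{theorem}\label{t:col}
\textsc{$3$-Coloring} on $N$ vertices is reducible in polynomial time to \LI{} with $r=1$, no inequalities, all coefficients equal to $1$, and moduli in $O(N^2\log^2N)$.
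\end{theorem}
\begin{proof}
\textit{Transformation:} Assign the first $N$ odd primes $p_v$ to the vertices $v$, and set $u=\prod_vp_v-1$. Consider every edge $vw$ and every $0\le\beta<p_vp_w$. If the numbers $\beta\bmod p_v$ and $\beta\bmod p_w$ are congruent modulo $3$, add the constraint $x\not\equiv\beta\pmod{p_vp_w}$.

\smallskip\noindent\textit{Correctness:} Give $v$ the color $(x\bmod p_v)\bmod3$. The constraints hold if and only if this coloring is proper. Since all $p_v\ge3$, the CRT shows that every coloring arises from some $0\le x\le u$.

\smallskip\noindent\textit{Instance size and running time:} Both follow from Proposition~\ref{p:primes}.
\end{proof}

The next lemma expresses a quadratic congruence by linear incongruences. We count $0$ as a square.

\begin{lemma}\label{l:square}
Let $p$ be an odd prime and $x,x'\in\Z$. Then $x'\equiv x^2\pmod p$ if and only if $x'-2\alpha x+\alpha^2$ is a square modulo $p$ for all $\alpha\in\{0,\dots,p-1\}$.
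\end{lemma}
\begin{proof}
The expression equals $(x-\alpha)^2+\varepsilon$ with $\varepsilon=x'-x^2$. It is a square if $\varepsilon\equiv0$. Conversely, if it is a square for all $\alpha$, then the set of squares modulo $p$ is closed under adding $\varepsilon$. For $\varepsilon\not\equiv0$, every residue would then be a square. But there are only $(p+1)/2<p$ squares.
\end{proof}

\begin{theorem}\label{t:lift}
\NG{} with $k$ variables, domain size $d\ge2$ and arity at most $\mu\ge1$ is reducible in polynomial time to \LI{} with $r=2k$. The moduli are at most $C_0\log d$, the coefficients are at most $2C_0d$ in absolute value, and the supports have size at most $2\mu$.
\end{theorem}
\begin{proof}
\textit{Transformation:} For $j=1,\dots,k$, take variables $0\le x_j\le d-1$ and $0\le x_j'\le(d-1)^2$. For every odd prime $p\le C_0\log d$, every $0\le\alpha<p$ and every non-square $\beta$ modulo $p$, add
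\begin{equation}\label{eq:sq}
x_j'-2\alpha x_j\not\equiv\beta-\alpha^2\pmod p.
\end{equation}
For every forbidden partial assignment $(a_j)_{j\in J}$, add
\begin{equation}\label{eq:cut}
\sum_{j\in J}(x_j'-2a_jx_j)\ge1-\sum_{j\in J}a_j^2.
\end{equation}

\noindent\textit{Correctness:} By Lemma~\ref{l:square}, the constraints~\eqref{eq:sq} hold if and only if each of these primes divides each $x_j'-x_j^2$. The product of the primes is at least $d^2$, while $|x_j'-x_j^2|<d^2$. Hence~\eqref{eq:sq} is equivalent to $x_j'=x_j^2$ for all $j$. Then~\eqref{eq:cut} reads $\sum_{j\in J}(x_j-a_j)^2\ge1$, which says that $x$ does not extend $(a_j)_{j\in J}$.

\smallskip\noindent\textit{Instance size and running time:} There are $O(k\log^3d)$ incongruences and one inequality per member of the list. The remaining bounds can be read off from~\eqref{eq:sq} and~\eqref{eq:cut}.
\end{proof}

Writing the coefficients in binary would multiply $r$ by about $\log d$ and undo the gain. Instead, we add linearly many variables from which each old variable can be recovered in many disjoint ways.

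\begin{theorem}\label{t:small}
For every integer $K\ge1$ there are $\eta>0$ and a randomized polynomial-time algorithm with the following property. It receives an instance of \LI{} with $r$ variables, coefficients of absolute value at most $K$, and supports of size at most $\eta r$. With probability at most $1/3$ it reports failure. Otherwise it returns an equivalent instance with the same moduli, coefficients in $\{-1,0,1\}$, and at most $7r+O(K^2)$ variables.
\end{theorem}
\begin{proof}
\textit{Transformation:} Take a prime $p$ with $K\le p\le2K$ and set $\eta=1/(100p^4)$. Add fewer than $p^2$ dummy variables so that $p^2$ divides $r$. Choose three independent, uniformly random bijections from $\{1,\dots,r\}$ to $\{1,\dots,r/p^2\}\times\mathbb F_p^2$. Each of them splits the indices into $r/p^2$ \emph{buckets} and identifies every bucket with the plane $\mathbb F_p^2$. So there are $3r/p^2$ buckets, and every index lies in three of them.

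For each bucket $T$, each $j\in T$ and each of the $p^2$ non-vertical lines $L\subseteq T$, introduce variables subject to
\begin{equation}\label{eq:copies}
x_{T,j}=x_j,\qquad z_{T,L}=\sum_{i\in L}x_{T,i}.
\end{equation}
Each equation is written as two inequalities, and the new variables get the bounds implied by~\eqref{eq:copies}.

Now consider an original constraint with coefficient vector $a$. By bipartite matching, assign pairwise different buckets $T(j)\ni j$ to the indices $j$ of its support. Report failure if this is impossible. There are $p\ge|a_j|$ non-vertical lines through $j$ in $T(j)$. Let $\mathcal L_j$ consist of $|a_j|$ of them, and replace the term $a_jx_j$ by
\begin{equation}\label{eq:recover}
\operatorname{sgn}(a_j)\sum_{L\in\mathcal L_j}\Bigl(z_{T(j),L}-\sum_{i\in L\setminus\{j\}}x_{T(j),i}\Bigr).
\end{equation}

\noindent\textit{Correctness:} Under~\eqref{eq:copies}, every bracket in~\eqref{eq:recover} equals $x_j$. Thus the instances are equivalent. Two lines through $j$ share no other point, and different indices use different buckets. So no variable occurs twice in the new constraint.

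If the algorithm fails, Hall's theorem gives a set $S$ of $k\le\eta r$ indices that meets fewer than $k$ buckets. Then some set of exactly $k$ buckets includes all buckets that meet $S$. For a fixed $S$ and a fixed set of $k$ bucket labels, this has probability at most $(kp^2/r)^{3k}$. The failure probability is therefore at most
\[
\sum_{1\le k\le\eta r}\binom rk\binom{3r/p^2}{k}\Bigl(\frac{kp^2}r\Bigr)^{3k}
\le\sum_{1\le k\le\eta r}\Bigl(\frac{3e^2p^4k}{r}\Bigr)^k\le\sum_{k\ge1}4^{-k}=\frac13.
\]

\noindent\textit{Instance size and running time:} Each bucket adds $2p^2$ variables, which gives $6r$ new variables in total. We solve one matching problem per constraint.
\end{proof}

\section{Reduction from the \LI{} problem}\label{s:red}
We now build a block that multiplies a variable by a given modulus. The idea is as follows. A Hadamard matrix $W$ of order $\nu$ satisfies $W^\top W=\nu I$. Applying $W$ and then $W^\top$ therefore multiplies $\nu$ variables by $\nu$, at the price of $2\nu$ rows. If the $i$th output serves as the $(i+1)$st input, these multiplications are chained and produce the factors $1,\nu,\dots,\nu^\nu$. Another $O(\log\nu)$ rows combine the factors with arbitrary digits.

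\begin{lemma}\label{l:enc}
Let $t,\Delta\ge1$ and $0\le q\le Q(t,\Delta)$ be integers. In time polynomial in $t$ and $\log\Delta$, we can compute a matrix $E\in\{-\Delta,\dots,\Delta\}^{t\times t}$ and a vector $g\in\Z_{\ge0}^t$ with first entry $1$ such that:
\begin{enumerate}
\item[(i)] the integer solutions of the last $t-1$ rows of $Ey=0$ are exactly the vectors $wg$ with $w\in\Z$, and
\item[(ii)] $Eg=qe_1$ and $|\det E|=q$, where $e_1$ is the first unit vector.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $t=2\nu+k$. If $t\le49$, let $\nu=0$ and $k=t$. If $t\ge50$, let $k$ be the number in $\{\lceil\log t\rceil+1,\lceil\log t\rceil+2\}$ with the parity of $t$.

Let $W$ be the block diagonal $\nu\times\nu$ matrix that has one Sylvester--Hadamard matrix $\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)^{\otimes a}$ for each term $2^a$ in the binary expansion of $\nu$. Then $W^\top W$ is diagonal, and its diagonal entries $h_1,\dots,h_\nu$ lie between $1$ and $\nu$.

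\begin{claim}
We have $\Delta^t h_1\cdots h_\nu\ge Q(t,\Delta)$.
\end{claim}
For $t\le49$ the product is empty and $Q(t,\Delta)=\Delta^t$. Let $t\ge50$, and let $2^{a^*}$ be the largest term in the expansion of $\nu$. Summing over all terms $2^a$ gives
\[
\log(h_1\cdots h_\nu)=\sum_a a2^a\ge a^*\nu-2^{a^*}\sum_{i\ge1}i2^{-i}\ge(a^*-2)\nu\ge(\log\nu-3)\nu.
\]
For $t\ge50$ we have $k<\log t+3\le t/5$ and $(\log t+3)\log t\le t$. Hence $\nu\ge2t/5$ and $t^k\le2^t$. The claim follows from
\[
h_1\cdots h_\nu\ge(\nu/8)^\nu\ge(t/20)^{(t-k)/2}\ge(t/40)^{t/2}\ge(\sqrt t/7)^t\ge 1.
\]

\noindent\textit{Construction:} The $t$ columns of $E$ belong to the variables $w_0,\dots,w_\nu$, $z_1,\dots,z_\nu$ and $v_1,\dots,v_{k-1}$. Digits $d_{j,i}\in\{0,\dots,\Delta\}$ will be chosen below. For $j=1,\dots,k$, put $f_j=\sum_{i=0}^\nu d_{j,i}w_i$. The last $t-1$ rows of $E$ express the equations
\begin{align}
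z&=\Delta W(w_0,\dots,w_{\nu-1})^\top,\label{eq:z}\\
(w_1,\dots,w_\nu)^\top&=\Delta W^\top z,\label{eq:w}\\
v_j&=\Delta(v_1+\dots+v_{j-1})+f_j\qquad(1\le j<k).\label{eq:v}
\end{align}
The first row of $E$ is the linear form $F=\Delta(v_1+\dots+v_{k-1})+f_k$. All entries are at most $\Delta$ in absolute value.

\smallskip\noindent\textit{Correctness:} Adding $\Delta W^\top$ times~\eqref{eq:z} to~\eqref{eq:w} turns the latter into $w_i=\Delta^2h_iw_{i-1}$ for $i=1,\dots,\nu$. After this row operation, the system is triangular with unit diagonal in the variables $w_1,\dots,w_\nu,z,v$. So every integer $w_0$ extends to exactly one solution. It has the form $w_0g$ for an integer vector $g$ with first entry $1$. This proves~(i), and it shows that
\[
w_i=R_iw_0\qquad\text{with }R_i=\Delta^{2i}h_1\cdots h_i.
\]

By~\eqref{eq:v}, the sums $S_j=v_1+\dots+v_j$ satisfy $S_j=(\Delta+1)S_{j-1}+f_j$. Therefore
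\[
F=w_0\sum_{i=0}^\nu D_iR_i,\qquad\text{where }D_i=d_{k,i}+\Delta\sum_{j=1}^{k-1}(\Delta+1)^{k-1-j}d_{j,i}.
\]
By the choice of its digits, each $D_i$ can be made any integer from $0$ to $D=\Delta(\Delta+1)^{k-1}$. We have $D\ge\Delta^k$. For $t\ge 50$, we also have $D\ge\Delta^22^{k-2}\ge\Delta^2t/2\ge\Delta^2h_i$ for all $i$.

The claim gives $q\le\Delta^kR_\nu$. So the mixed radix expansion $q=\sum_iD_iR_i$ has $D_\nu\le\Delta^k\le D$, and $D_i<R_{i+1}/R_i=\Delta^2h_{i+1}\le D$ for $i<\nu$. We choose the digits accordingly and obtain $Eg=qe_1$.

Replacing the first column of $E$ by $Eg$ does not change the determinant. The minor complementary to the top left entry is $\pm1$ by the triangular form above. Hence $|\det E|=q$. Finally, for each negative entry of $g$, we negate this entry and the corresponding column of $E$.

\smallskip\noindent\textit{Running time:} All numbers have $O(t\log(2t\Delta))$ bits, and all steps are explicit.
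\end{proof}

\begin{theorem}\label{t:red}
Let $t,\Delta\ge1$. An instance of \LI{} with $r$ variables and moduli at most $Q(t,\Delta)$ is reducible to the \TS{} problem in time polynomial in its length, $t$ and $\log\Delta$, with the following properties.
\begin{enumerate}
\item[(a)] There are $r$ first-stage variables, $B_i\in\{-\Delta,\dots,\Delta\}^{t\times(t+1)}$, $c=0$ and $\ell=0$. The entries of the $A_i$ are bounded by the largest absolute value of a coefficient.
\item[(b)] For the instances of Theorem~\ref{t:col}, we can also achieve that $b$ is binary, with blocks $B_i$ of size $2t\times(2t+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Transformation:} The first-stage variables are $0\le x\le u$, and each constraint becomes one block. An inequality needs one row and one slack variable, whose upper bound is computed from $u$. We pad such a block with zeros.

For an incongruence $a^\top x\not\equiv\beta\pmod q$, let $\kappa\ge0$ be the least integer such that $\kappa\equiv-1-\beta\pmod q$ and $a^\top x+\kappa\ge0$ on the box $0\le x\le u$. Let $\Lambda$ be the maximum of $a^\top x+\kappa$ on this box. With $E$ and $g$ from Lemma~\ref{l:enc}, the block is
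\begin{equation}\label{eq:block}
-(a^\top x)e_1+Ey+\xi e_1=\kappa e_1,\qquad0\le y\le\Lambda g,\quad0\le\xi\le q-2.
\end{equation}

\noindent\textit{Correctness:} By Lemma~\ref{l:enc}, the solutions of~\eqref{eq:block} are given by $y=wg$ and $a^\top x+\kappa=qw+\xi$ with integers $0\le w\le\Lambda$ and $0\le\xi\le q-2$. Such integers exist if and only if $a^\top x+\kappa\not\equiv-1\pmod q$, that is, $a^\top x\not\equiv\beta\pmod q$. This proves~(a).

In case~(b) we have $0\le\kappa<q$, so Lemma~\ref{l:enc} provides $E'$ and $g'$ for the number $\kappa$. Add $t$ variables $0\le y'\le g'$, the last $t-1$ rows of $E'y'=0$, and the row $y_1'=1$. These rows force $y'=g'$, and thus $(E'y')_1=\kappa$. In the first row of~\eqref{eq:block}, substitute $(E'y')_1$ for $\kappa$ and move it to the left-hand side.

\smallskip\noindent\textit{Instance size and running time:} The dimensions are as stated. Each block uses Lemma~\ref{l:enc} at most twice, and all bounds have polynomial length.
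\end{proof}

The encoding also has unconditional consequences. To state them, we recall the structural result behind~\eqref{eq:lig}, specialized to linear objectives and boxes.

\begin{proposition}[{\cite[Theorem~1]{Lig}}]\label{p:lig}
For all $t$ and $\Delta$ there is a positive integer $M=2^{O((\sqrt t\Delta)^t)}$ with the following property. For all $s$, all $B\in\{-\Delta,\dots,\Delta\}^{t\times s}$ and all $c,\ell,u\in\Z^s$, the function
\[
\varphi(b)=\min\{c^\top y\mid By=b,\ \ell\le y\le u,\ y\in\Z^s\}\in\mathbb R\cup\{\infty\}
\]
agrees with a convex function on each coset of $M\Z^t$.
\end{proposition}

The lower bound on $M$ recorded in~\cite{Lig} is $2^{\Omega(\Delta^t)}$. We show that the factor $\sqrt t$ is needed as well.

\begin{corollary}\label{c:graver}
Let $Q=Q(t,\Delta)$. Every $M$ with the property in Proposition~\ref{p:lig} is at least $2^{Q-1}$. Further, there is a $2$-stage stochastic matrix with $r=\Gamma=1$ and $B_i\in\{-\Delta,\dots,\Delta\}^{t\times t}$ whose integer kernel is non-trivial and contains no non-zero vector of maximum norm below $2^{Q-1}$.
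\end{corollary}
\begin{proof}
We use $\lcm(1,\dots,Q)\ge2^{Q-1}$~\cite{Nair}. Let $E_q$ and $g_q$ be given by Lemma~\ref{l:enc} for $1\le q\le Q$. For $B=E_q$ and the box $0\le y\le Mg_q$, the function $\varphi$ is finite at $0$ and at $qMe_1$. By convexity it is finite at $Me_1$, so $q$ divides $M$.

For the second statement, take $A_q=-e_1$ and $B_q=E_q$ for $q=1,\dots,Q$. An integer kernel vector is determined by its first entry, and the possible first entries are the multiples of $\lcm(1,\dots,Q)$.
\end{proof}

\section{Runtime Bounds for $2$-Stage Stochastic ILPs}\label{s:bounds}
We now combine the reductions. First, we record how large a block must be to accommodate all moduli up to a given number.

\begin{lemma}\label{l:param}
Let $X$ be a positive integer.
\begin{enumerate}
\item[(a)] For fixed $\Delta$ and sufficiently large $X$, the least $t$ with $Q(t,\Delta)\ge X$ satisfies $(\sqrt t\Delta/8)^t\le X/\log^3X$.
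\item[(b)] For fixed $t$, there is a $\Delta$ with $Q(t,\Delta)\ge X$ and $\Delta^t\le2^tX$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(a), $t$ tends to infinity with $X$. Minimality gives $(\sqrt{t-1}\Delta/7)^{t-1}<X$. Since $(t/(t-1))^{t-1}\le e$, it follows that $(\sqrt t\Delta/8)^t\le(7/8)^t\sqrt t\Delta X$. Moreover, $\log X\le\log Q(t,\Delta)=O(t\log t)$. So $(7/8)^t\sqrt t\Delta\le1/\log^3X$ for large $X$. For~(b), take $\Delta=\lceil X^{1/t}\rceil$.
\end{proof}

\begin{theorem}\label{t:main}
Assume Conjecture~\ref{conj} with constant $\gamma$, and let $\delta=\gamma/18$. Then the \TS{} problem cannot be solved in time
\[
2^{2^{\delta(s+t)\log(s+t)}}|I|^{O(1)},
\]
even if $r=\Delta=\Gamma=1$, $c=0$, $\ell=0$ and $b$ is binary.

For $r=\Gamma=1$, $s=t+1$ and general $b$, it cannot be solved in time $2^{O((\sqrt t\Delta/8)^{\gamma t/2})}|I|^{O(1)}$ for any fixed $\Delta$. Nor can it be solved in time $2^{O(\Delta^{\gamma t/3})}|I|^{O(1)}$ for any fixed $t$.
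\end{theorem}
\begin{proof}
Take a graph with $N$ vertices, where $N$ is large, and apply Theorem~\ref{t:col}. Let $X\in O(N^2\log^2N)$ with $X\ge N$ bound the moduli. We show that each of the three running times would solve \textsc{$3$-Coloring} in time $2^{O(N^\gamma)}$. In every case, $|I|=N^{O(1)}$.

For fixed $\Delta$, choose $t$ by Lemma~\ref{l:param}(a), so that $(\sqrt t\Delta/8)^t\le N^2$. Theorem~\ref{t:red}(a) then gives the second statement. For fixed $t$, Lemma~\ref{l:param}(b) yields $\Delta^t\le N^3$, which gives the third one.

For the first statement, let $\Delta=1$, choose $t$ as before, and use Theorem~\ref{t:red}(b). The blocks have $t'=2t$ rows and $s'=2t+1$ columns. As $t$ is large,
\[
2^{(s'+t')\log(s'+t')}=(4t+1)^{4t+1}\le(\sqrt t/8)^{9t}\le N^{18}.
\]
The supposed algorithm thus takes time $2^{N^\gamma}N^{O(1)}$, a contradiction.
\end{proof}

Next we let $r$ grow. The parabola construction then recovers the full exponent of the Hadamard bound.

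\begin{theorem}\label{t:w1}
Assume $\mathrm{FPT}\ne\mathrm W[1]$, let $f$ be a computable function, and let $\Gamma$ be unrestricted. For no fixed $\Delta$ can the \TS{} problem be solved in time $f(r)\,2^{O((\sqrt t\Delta/8)^t)}|I|^{O(1)}$. For no fixed $t$ can it be solved in time $f(r)\,2^{O(\Delta^t)}|I|^{O(1)}$. Both statements hold for $s=t+1$.
\end{theorem}
\begin{proof}
Finding a clique of size $k$ in a graph with $N$ vertices is W[1]-hard with respect to $k$~\cite{DF}. Take $k$ variables that range over the vertices. Forbid any two of them to take equal or non-adjacent values. Theorem~\ref{t:lift} turns this into an instance of \LI{} with $r=2k$ and moduli at most $X=\lceil C_0\log N\rceil$.

Choose the free parameter by Lemma~\ref{l:param} and apply Theorem~\ref{t:red}(a). We obtain $|I|=N^{O(1)}$, together with $(\sqrt t\Delta/8)^t=O(\log N)$ or $\Delta^t=O(\log N)$, respectively. Either algorithm would decide the clique problem in time $f(2k)N^{O(1)}$.
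\end{proof}

It remains to treat small entries in the $A_i$. Our lower bound for this case concerns fixed $t,\Delta$ and large $r$, where the term $r^2\log r$ dominates~\eqref{eq:lig}. We therefore remove this term first. We use that mixed-integer linear programs with $r$ integer variables and encoding length $L$ can be solved in time $2^{O(r)}L^{O(1)}$~\cite{MILP}.

\begin{theorem}\label{t:alg}
For all fixed $t$ and $\Delta$, the optimal value of a $2$-stage stochastic ILP can be computed in time $2^{O(r(\sqrt t\Delta)^t)}|I|^{O(1)}$. The constants in the exponents are absolute, and $s$ and $\Gamma$ are unrestricted.
\end{theorem}
\begin{proof}
\textit{Transformation:} Take $M$ from Proposition~\ref{p:lig}. For each $\rho\in\{0,\dots,M-1\}^r$, we optimize over the solutions with $x\equiv\rho\pmod M$. Let $c_i,\ell_i,u_i$ be the data of block $i$, and put
\[
Y_i=\{y\in\Z^s\mid\ell_i\le y\le u_i,\ B_iy\equiv b_i-A_i\rho\pmod M\}.
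\]
Write $x=\rho+Mx'$ with $x'\in\Z^r$, and replace the integrality of $y_i$ by $y_i\in\conv Y_i$. The objective and all other constraints are kept.

\smallskip\noindent\textit{Correctness:} Every integer solution with $x\equiv\rho$ remains feasible. Conversely, let $(x,\bar y_1,\dots,\bar y_n)$ be a solution of the new program, and write $\bar y_i=\sum_j\theta_jy^{(j)}$ as a convex combination of points of $Y_i$. Then $b_i-A_ix=\sum_j\theta_jB_iy^{(j)}$, and $b_i-A_ix$ lies in the same coset of $M\Z^t$ as all $B_iy^{(j)}$. By Proposition~\ref{p:lig}, the value function $\varphi_i$ of the block satisfies
\[
\varphi_i(b_i-A_ix)\le\sum_j\theta_j\varphi_i(B_iy^{(j)})\le c_i^\top\bar y_i.
\]
Hence $x$ extends to an integer solution that is at least as good.

\smallskip\noindent\textit{Running time:} Let $V_j$ consist of the $M$ smallest and the $M$ largest integers allowed by the bounds on coordinate $j$ of block $i$, or of all of them if there are fewer. Every vertex $y$ of $\conv Y_i$ has its $j$th coordinate in $V_j$, since otherwise $y\pm Me_j\in Y_i$.

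Form a digraph on $\{0,\dots,s\}\times(\Z/M\Z)^t$. For each $v\in V_j$ and each residue vector $\omega$, it has an arc with label $v$ from $(j-1,\omega)$ to $(j,\omega+vB_ie_j)$. The label sequences of the paths from $(0,0)$ to $(s,b_i-A_i\rho)$ are exactly the points of $Y_i\cap(V_1\times\dots\times V_s)$. The digraph is acyclic, so every unit flow between these two nodes is a convex combination of paths. Thus $\conv Y_i$ is a linear image of a flow polytope with at most $2sM^{t+1}$ variables.

Altogether we solve $M^r$ mixed-integer programs, each with $r$ integer variables and size $M^{O(t)}|I|^{O(1)}$. As $M$ and $t$ are fixed, the bound follows.
\end{proof}

For the final theorem, algorithms may be randomized with bounded error. Let $\sigma$ be the infimum of all $\sigma'$ such that \textsc{CNF-SAT} with $N$ variables and $m$ clauses of arbitrary width can be solved in time $2^{\sigma'N}(N+m)^{O(1)}$. For fixed $t$ and $\Delta$, let $\lambda(t,\Delta)$ be the infimum of all $\lambda$ such that the \TS{} problem with $\Gamma=1$ can be solved in time $2^{\lambda r}|I|^{O(1)}$. In both definitions, the degree of the polynomial may depend on all fixed quantities.

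\begin{theorem}\label{t:rate}
There is an absolute constant $C$ such that, for all $t,\Delta\ge1$,
\[
\frac{\sigma}{C}\cdot\max\bigl\{\Delta^t,(\sqrt t\Delta/7)^t\bigr\}\ \le\ \lambda(t,\Delta)\ \le\ C\,(\sqrt t\Delta)^t.
\]
The lower bound holds already for $s=t+1$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{t:alg}. Let $Q=Q(t,\Delta)$. The maximum in the statement is at most $2Q$, so it suffices to prove $\lambda(t,\Delta)\ge\sigma Q/(28C_0)$. Fix $\lambda>\lambda(t,\Delta)$ and a formula with $N$ variables and $m\ge1$ clauses. We may assume that no clause contains a variable twice.

If $Q<C_0$, write each clause as an inequality over $N$ binary variables and apply Theorem~\ref{t:red}(a). This shows $\lambda\ge\sigma$, which is enough. Otherwise, set $w=\lfloor Q/C_0\rfloor\ge Q/(2C_0)$ and $d=2^w$. Take $\eta$ from Theorem~\ref{t:small} for $K=2C_0d$. Fix $\varepsilon>0$ and put $\mu=\lceil\log(m+1)/\varepsilon\rceil$. If $2\mu>\eta N/w$, then $N=O(\log(m+1))$ and exhaustive search takes polynomial time. So assume $2\mu\le\eta N/w$.

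We first shorten the clauses as in~\cite{Sch}. While some clause has more than $\mu$ literals, branch into two cases: either cut the clause down to its first $\mu$ literals, or set these literals to false and simplify. A formula is satisfiable if and only if one of its two successors is. Along any path, the first case occurs at most $m$ times and the second at most $R=\lfloor N/\mu\rfloor$ times. The number of leaves is therefore at most
\[
\binom{m+R}{R}\le(m+1)^R\le2^{\varepsilon N}.
\]

Consider the formula at a leaf. Split the variables into $\lceil N/w\rceil$ groups of size at most $w$, and represent each group by one variable with domain size $d$. A clause touches at most $\mu$ groups. We forbid all assignments to these groups that falsify it. Their number is at most $d^\mu\le d\,(m+1)^{w/\varepsilon}$, which is polynomial in $m$.

Theorem~\ref{t:lift} now gives an instance of \LI{} with $r_0=2\lceil N/w\rceil$ variables. Its moduli are at most $C_0w\le Q$, its coefficients are bounded by $K$, and its supports have size at most $2\mu\le\eta r_0$. Theorems~\ref{t:small} and~\ref{t:red}(a) turn it into a $2$-stage stochastic ILP of polynomial size with the given $t$ and $\Delta$, and with
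\[
\Gamma=1,\qquad s=t+1,\qquad r\le14N/w+O(1).
\]

We repeat the randomized steps $O(N)$ times per leaf, so that the total probability of a failure or an error is at most $1/3$. This decides the formula in time $2^{(\varepsilon+14\lambda/w)N}(N+m)^{O(1)}$. Hence $\sigma\le\varepsilon+14\lambda/w$. Letting $\varepsilon\to0$ and $\lambda\to\lambda(t,\Delta)$ yields $\lambda(t,\Delta)\ge\sigma w/14\ge\sigma Q/(28C_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{OAI} OpenAI: The exponential time hypothesis is false. Manuscript, as cited in~\cite{DRW}
\end{thebibliography}

\end{document}
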